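# Lie's third theorem for pseudoactions of infinite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaom proved that every Lie algebroid with a flat Cartan connection is integrated by a pseudoaction. We extend this to formally integrable Lie equations of any type on any Lie algebroid. The only possible obstruction lies in a space $\mathfrak o_x$ of formal solutions: those that are central and vanish in every continuous finite-dimensional quotient of the algebra of formal solutions. In Blaom's case this space is zero. Conversely, for a large class of transitive analytic equations, including the holomorphic ones in complex dimension at least 2, we show that $\mathfrak o_x\neq0$ implies the existence of a locally isomorphic equation with no integration.

## 1. Introduction

### 1.1 Setting

Let $E\to M$ be a Lie algebroid with anchor $\rho$. The jet bundles $J^kE$ are Lie algebroids, with $[j^kX,j^kY]=j^k[X,Y]$. We write $\pi$ for the projection lowering the order by one.

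Let $R\subset J^1E$ be a Lie subalgebroid with $\pi R=E$. Put $R_0=E$ and $R_{k+1}=J^kR\cap J^{k+1}E$. We call $(E,R)$ an **infinitesimal pseudoaction** if it is formally integrable, that is, each $R_k$ is a vector bundle and each $R_{k+1}\to R_k$ is onto. A **solution** is a local section $X$ of $E$ with $j^1X\in R$. The **symbols** are
$$g_k=\ker(R_k\to R_{k-1})\subset S^kT^*M\otimes E.$$
The type is *finite* if some $g_k$ is zero, and *infinite* otherwise.

When $g_1=0$, $R$ is the image of a Cartan connection $E\to J^1E$, and formal integrability means flatness. So the case $g_1=0$ is exactly that of Blaom's twisted Lie algebra actions.

A **pseudoaction integrating** $(E,R)$ is a Lie groupoid $G$ with algebroid $R$, acting linearly on $E$, with a multiplicative form $\theta\in\Omega^1(G,\mathsf t^*E)$ whose infinitesimal counterpart in the sense of [CSS] is the Spencer operator $D:\Gamma(R)\to\Omega^1(M,E)$. This is a Pfaffian groupoid in the sense of [Sa]. As usual, $G$ need not be Hausdorff.

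A local bisection $b$ is **holonomic** if $b^*\theta=0$. The maps $\mathsf t\circ b$, for holonomic $b$, generate a pseudogroup on $M$. If $g_1=0$ and $G$ is source-connected, then $\ker\theta$ is tangent to a pseudoaction in Blaom's sense [Sa; B2, Corollary 1.4].

### 1.2 What was known

* Blaom [B1], building on Dazord [D], proved Lie III for $g_1=0$. An integration exists, and every source-connected one defines the pseudogroup generated by the flows of solutions. By prolongation this also covers sufficiently high prolongations of equations of finite type.
* Crainic, Salazar and Struchiner [CSS] integrate Spencer operators of any type, *provided the algebroid $R$ is integrable*. That holds if $E$ is integrable, since subalgebroids of integrable algebroids are integrable [MM]. This covers classical Lie equations for vector fields.
* Crainic and Fernandes [CF] characterize the integrability of any Lie algebroid by its monodromy groups, which are global invariants.
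* Cartan's third fundamental theorem, in the forms given by Goldschmidt [G2] and Veloso [Ve], allows infinite type. It concerns the local construction of a Lie equation from algebraic data.

I know of no earlier result identifying the algebraic property that makes Blaom's theorem true or false in infinite type.

### 1.3 Results

The formal solutions at $x$ form a Lie subalgebra $L_x=\varprojlim R_{k,x}$ of the Lie algebra $J^\infty_xE$ of formal sections. An ideal of $L_x$ is *open* if it contains $\ker(L_x\to R_{k,x})$ for some $k$. Define
$$\operatorname{Res}L_x=\bigcap_{I\text{ open ideal}}I,\qquad \mathfrak o_x=\operatorname{Res}L_x\cap\operatorname{centre}(J_x^\infty E).$$
Subgroups of the fibres of a vector bundle are *uniformly discrete* if some neighbourhood of the zero section meets each of them only in $0$.

**Theorem A (Lie III in any type).** *Let $(E,R)$ be a smooth infinitesimal pseudoaction, with arbitrary orbits $O_x$.*

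1. *If $\mathfrak o_x=0$ for all $x$, then every $R_k$ with $k\ge1$ is integrable, and $(E,R)$ is integrated by a source-simply-connected pseudoaction, unique up to isomorphism.*
2. *In general there are canonical subgroups $\Lambda_x\subset\mathfrak o_x$, each a subquotient of $\pi_2(O_x)$, with the following property. For $k\geq1$, $R_k$ is integrable if and only if the images of the $\Lambda_x$ in $R_k$ are uniformly discrete.*

**Theorem B (the pseudogroup).** *Let $(G,\theta)$ integrate $(E,R)$.*

1. *The local diffeomorphisms induced by bisections isotopic to the unit through holonomic bisections are exactly the flow maps of the fields $\rho X_s$, for time-dependent solutions $X_s$.*
2. *Suppose $G$ is source-connected and every element of every $R_k$ is the jet of a solution. (The latter holds in finite type and in the analytic case.) Then every holonomic bisection agrees, at any given point and to any given order, with a finite product of flows of solutions. If $g_1=0$, they agree near that point.*

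If $g_1=0$, the zero ideal is open, so $\mathfrak o_x=0$. Thus Theorems A and B contain the main theorem of [B1].

For the converse, let $\partial_v:g_{l+1}\to g_l$ denote contraction with $v\in T_xM$, and put
$$\Sigma_x=\{v\in T_xM:\ \partial_vg_{l+1}\ne g_l\text{ for infinitely many }l\}.$$
This is a finite union of proper subspaces (§5.1).

**Theorem C (converse).** *Let $(E,R)$ be real analytic and transitive, with $M$ connected and $n=\dim M\ge3$. Suppose $\Sigma_x$ contains no hyperplane. The following are equivalent:*

1. *$\mathfrak o_x=0$;*
2. *every infinitesimal pseudoaction locally isomorphic to $(E,R)$ is integrated by a pseudoaction.*

*If $\mathfrak o_x\ne0$, there is a locally isomorphic $(E',R')$ over a connected open subset of $\mathbb R^n$ for which no $R'_k$, $k\geq 0$, is integrable.*

The condition on $\Sigma_x$ holds for every holomorphic equation, regarded as a real one by adjoining the Cauchy–Riemann equations. It also holds whenever the linear isotropy algebra preserves no hyperplane of $T_xM$. The bound $n\geq 3$ is necessary: for transitive equations with $n\le2$ the group $\Lambda_x$ is cyclic, so an integration always exists.

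The method also weakens Blaom's flatness hypothesis.

**Proposition D.** *If a Lie algebroid has a connection whose restriction to each orbit is a flat Cartan connection, then it is integrable.*

Two questions are left open: the converse outside the hypotheses of Theorem C, and whether finite-order agreement in Theorem B(2) can be improved in infinite type.

### 1.4 Examples

The condition $\mathfrak o_x=0$ holds if $L_x$ is centreless, if it is an inverse limit of finite-dimensional Lie algebras, or if it acts faithfully by formal vector fields.

For a closed 2-form $\omega$, let $E_\omega=TM\oplus\mathbb R$, with
$$[(v,f),(w,h)]=([v,w],\,vh-wf+\omega(v,w)).$$
It is integrable exactly when the spherical periods of $\omega$ are discrete [AM, CF]. The centre of $J^\infty_xE_\omega$ consists of the constants $(0,c)$.

**An integration of infinite type with $E$ non-integrable.** Let $p:M\to S^2\times S^2$ be a submersion with fibres of positive dimension, surjective on $\pi_2$. Put $\omega=p^*(\omega_1+\sqrt2\,\omega_2)$, where the $\omega_i$ are the round area forms. Require that $df=i_v\omega$ and that $v$ preserve the pullbacks of both round metrics. The type is infinite and $E_\omega$ is not integrable. The constants survive in the quotient $\mathfrak{so}(3)^2\oplus\mathbb R$ of $L_x$, so Theorem A(1) applies.

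**Failure.** Let $\omega$ be symplectic, and impose $df=i_v\omega$ and $d(i_v\omega)=0$. Then $L_x$ is the formal Poisson algebra. Its ideals are stable under differentiation, so it has no proper open ideal, and $\mathfrak o_x=\mathbb R$. By Theorem C, Lie III fails for this type in every even dimension $\geq4$.

## 2. Preliminaries

### 2.1 Jets

The Spencer operator $D:\Gamma(J^{k+1}E)\to\Omega^1(M,J^kE)$ and the tensorial bracket $\{\,,\}:J^{k+1}E\times J^{k+1}E\to J^kE$ are determined by
$$D_v(f\,j^{k+1}X)=v(f)\,j^kX,\qquad \{j^{k+1}X,j^{k+1}Y\}=j^k[X,Y].$$
We have $D\alpha=0$ exactly when $\alpha=j^{k+1}X$ for some $X$.

The algebroid $J^{k+1}E$ has a representation $\mathcal L$ on $J^kE$, with $\mathcal L_{j^{k+1}X}=[j^kX,\cdot\,]$. Also $J^1E$ acts on $TM$ by $\mathcal L_{j^1X}=[\rho X,\cdot\,]$. Evaluating on sections $f\,jX$ gives
$$\pi[\alpha,\beta]=\{\alpha,\beta\}+D_{\rho\alpha}\beta-D_{\rho\beta}\alpha,\tag{1}$$
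$$\mathcal L_\alpha\pi\beta=\{\alpha,\beta\}+D_{\rho\alpha}\beta,\tag{2}$$
$$D_uD_v-D_vD_u=\pi D_{[u,v]}.\tag{3}$$
The map $\pi$ is $\mathcal L$-equivariant, and so is $\{\,,\}$, by the Jacobi identity.

For $k\geq1$ we have $R_{k+1}=J^1R_k\cap J^{k+1}E$. Hence the $R_k$ are subalgebroids and $D\Gamma(R_{k+1})\subset\Omega^1(M,R_k)$. By (1) and (2), $\{R_{k+1},R_{k+1}\}\subset R_k$, and $R_{k+1}$ acts on $R_k$. We write $\xi_k$ for the image of $\xi\in L_x$ in $R_{k,x}$.

### 2.2 Results used

Write $G(\mathfrak h)$ for the simply connected group of a finite-dimensional Lie algebra $\mathfrak h$.

**(S)** The connected subgroup of $G(\mathfrak h)$ corresponding to an ideal is closed and simply connected [Va, §3.18]. In particular, a central $z$ with $\exp z=1$ is zero.

Let $A$ be a Lie algebroid, $O$ the orbit of $x$, and $\mathfrak h$ the isotropy algebra at $x$. In [CF] a homomorphism $\partial:\pi_2(O,x)\to G(\mathfrak h)$ is constructed, natural under surjective base-preserving morphisms. Its image consists of the classes of those paths in $\mathfrak h$ that are $A$-homotopic to zero. Put
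$$N_x(A)=\{v\in\operatorname{centre}(\mathfrak h):\exp v\in\operatorname{im}\partial\}.$$

**(M1)** $A$ is integrable if and only if the groups $N_x(A)$ are uniformly discrete. This is the main theorem of [CF].

**(M2)** $\operatorname{im}\partial$ acts trivially on the fibre at $x$ of any representation of $A$, because parallel transport is homotopy invariant [CF, §1.4].

**(M3)** A morphism to a finite-dimensional Lie algebra $\mathfrak q$, defined on the pullback of $A|_O$ to the universal cover $\tilde O$, sends $\operatorname{im}\partial$ to $1\in G(\mathfrak q)$. Indeed, $A$-homotopies lift to $\tilde O$, and morphisms preserve homotopies.

**(P)** On a source-simply-connected Lie groupoid, multiplicative 1-forms with values in a representation correspond bijectively to Spencer operators on its algebroid [CSS, Theorem 1]. The operator of $\theta$ is the linearization, at the unit bisection, of
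$$c(b)=b^{-1}\cdot b^*\theta.$$
Its symbol is the restriction of $\theta$ to the algebroid.

By (P), $(E,R)$ has an integration exactly when $R$ is integrable, and the source-simply-connected one is then unique.

## 3. Proof of Theorem A and Proposition D

The role of the centre below is analogous to its role in the work of van Est and Korthagen on Banach Lie algebras [EK].

**Lemma 1.** *Let $I\supset\ker(L_x\to R_{k,x})$ be an ideal of $L_x$, and put $\mathfrak q=L_x/I$. The quotient map $R_{k,x}\to\mathfrak q$ extends to a Lie algebroid morphism to $\mathfrak q$, defined on the pullback of $R_k|_{O_x}$ to $\tilde O_x$.*

*Proof.* Work over $\tilde O_x$, where (1)–(3) still hold, and identify $x$ with a point above it. By (2), the image $I_k\subset R_{k,x}$ of $I$ is invariant under the isotropy algebra of $R_{k+1}$.

The orbit of $I_k$ in the Grassmann bundle of $R_k$ therefore has the dimension of $\tilde O_x$ and projects to it by a local diffeomorphism. A splitting of the anchor turns $\mathcal L$ into a linear connection whose parallel transport preserves this orbit. So the projection is a covering, hence a diffeomorphism. Thus $I_k$ extends to an invariant subbundle $\mathcal I\subset R_k$.

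Put $Q=R_k/\mathcal I$, and let $\phi:R_l\to Q$ be the projections for $l\ge k$. The equivariant tensor $\phi\{\,,\}$ on $R_{k+1}\times R_{k+1}$ descends to $Q\times Q$ at $x$, because $I$ is an ideal. By transitivity it descends everywhere. So $Q$ is a bundle of Lie algebras on which $\mathcal L$ acts by derivations.

For sections $\alpha,\beta$ of $R_{k+1}$, (2) gives
$$\phi D_{\rho\alpha}\beta=\mathcal L_\alpha\phi\beta-\{\phi\alpha,\phi\beta\}.$$
The left side depends on $\alpha$ only through $\rho\alpha$. The right side depends on $\beta$ only through $\phi\beta$. Hence $\nabla_v\phi\beta=\phi D_v\beta$ defines a connection on $Q$.

This connection preserves the bracket by the displayed formula, and it is flat by (3). It therefore trivializes $Q$ as $\tilde O_x\times\mathfrak q$. Now (1) reads
$$\phi[\alpha,\beta]=\{\phi\alpha,\phi\beta\}+\rho\alpha(\phi\beta)-\rho\beta(\phi\alpha),$$
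which says that $\phi$ is a morphism. ∎

*Proof of Theorem A.* Choose a metric and a connection $\nabla^0$ on $TM\oplus E$. Then $\tau(\alpha)=\mathcal L_\alpha-\nabla^0_{\rho\alpha}$ defines a bundle map $R_1\to\operatorname{End}(TM\oplus E)$ extending all the isotropy representations. Composing with projections defines $\tau$ on each $R_l$, $l\geq1$.

Fix $x$. For $l\ge1$, let $\mathfrak h_l$ be the isotropy algebra of $R_l$ at $x$, let $\partial_l$ be its monodromy map, and put $\mathfrak n_l=\mathfrak h_l\cap\ker\tau$.

*Nilpotence.* Let $\mathfrak m$ be the ideal of functions vanishing at $x$. If $j^1_xX\in\mathfrak n_1$, then $\rho X$ vanishes to second order at $x$, and $[X,Y](x)=0$ for all $Y$. The Leibniz rule gives
$$[X,\mathfrak m^j\Gamma(E)]\subset\mathfrak m^{j+1}\Gamma(E)\qquad(j\geq0).$$
So $\mathfrak n_l$ is a nilpotent ideal, and $\mathfrak n_{l+1}$ acts nilpotently on $J^l_xE$.

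By (S), $\exp$ maps $\mathfrak n_l$ bijectively onto a closed normal subgroup $K_l\subset G(\mathfrak h_l)$. Since $\mathfrak h_l\to\mathfrak h_1$ is onto, the projections identify all the quotients $G(\mathfrak h_l)/K_l$ with $G(\mathfrak h_1/\mathfrak n_1)$.

*The groups $\Lambda_x$.* If $\xi\in L_x$ is central in $J^\infty_xE$, the Leibniz rule shows that the formal vector field $\rho\xi$ is zero. So $\xi_l$ lies in $\mathfrak n_l$ and is central in $\mathfrak h_l$.

Let $\Lambda_x$ consist of those central $\xi$ for which some $\sigma\in\pi_2(O_x,x)$ satisfies $\partial_l\sigma=\exp\xi_l$ for all $l\ge1$. Such a $\sigma$ determines $\xi$, so $\Lambda_x$ is a subquotient of $\pi_2(O_x)$.

Let $\xi\in\Lambda_x$, and let $I$ be an open ideal. By Lemma 1 and (M3), $\exp(\xi\bmod I)=1$ in $G(L_x/I)$. Since $\xi\bmod I$ is central, it is zero by (S). Hence $\Lambda_x\subset\mathfrak o_x$.

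*Small monodromy.* Fix $k\ge1$, and let $\mathcal U=\{\|\tau\|<1\}\subset R_k$. This is a neighbourhood of the zero section. We claim that
$$N_x(R_k)\cap\mathcal U=\{\xi_k:\xi\in\Lambda_x\}.\tag{4}$$
The inclusion $\supset$ is immediate.

Let $v$ belong to the left side, with $\exp v=\partial_k\sigma$. By (M2), $e^{\tau(v)}=1$. Since $\|\tau(v)\|<1$, we get $\tau(v)=0$. Thus $\partial_k\sigma\in K_k$, and hence $\partial_l\sigma\in K_l$ for every $l\geq 1$.

Write $\partial_l\sigma=\exp\xi_l$ with $\xi_l\in\mathfrak n_l$. By uniqueness and naturality, the $\xi_l$ define an element $\xi\in L_x$ with $\xi_k=v$.

By (M2), $\exp\xi_{l+1}$ acts trivially on $J^l_xE$. Since $\xi_{l+1}$ acts nilpotently, it acts as zero. By (2), $\xi$ is central in $J^\infty_xE$. So $\xi\in\Lambda_x$, which proves (4).

Part 2 follows from (4) and (M1). Part 1 follows from part 2 and (P). ∎

*Proof of Proposition D.* Let $\nabla$ be the given connection on $E$. The formula $\mathcal L_XY=[X,Y]+\nabla_{\rho Y}X$ defines a representation of $E$ on itself, since flatness can be checked orbit by orbit. The bundle map $\tau(X)=\mathcal L_X-\nabla_{\rho X}$ is smooth on all of $M$.

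On each orbit we have an infinitesimal pseudoaction with $L_x=E_x$, and $\tau(v)=\operatorname{ad}v$ by (2). If $v\in N_x(E)$ and $\|\tau(v)\|<1$, then (M2) shows that $v$ is central in $L_x$. Lemma 1 with $I=0$, together with (M3) and (S), gives $v=0$. Now apply (M1). ∎

## 4. Proof of Theorem B

*Part 1.* Put $\varphi_b=\mathsf t\circ b$. Multiplicativity gives
$$c(b'b)=c(b)+b^{-1}\cdot\varphi_b^*c(b').$$
So holonomic bisections are closed under products and inverses.

An isotopy $b_s$ starting at the unit is the flow of a time-dependent local section $\alpha_s$ of $R$. By (P),
$$\tfrac{d}{ds}c(b_s)=b_s^{-1}\cdot\varphi_{b_s}^*D\alpha_s.$$
Thus all the $b_s$ are holonomic exactly when $\alpha_s=j^1X_s$ for solutions $X_s$. The flow of $\alpha_s$ in $G$ covers that of $\rho\alpha_s$ and exists for the same times [CF, Appendix A]. This proves part 1.

*Part 2.* The sections $j^1X$, for solutions $X$, span $R$, and the source fibres are connected. Hence a product of flows of solutions passes through every arrow. We may therefore assume that the given holonomic bisection $b$ satisfies $b(x)=1_x$.

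Suppose $b$ agrees with the unit to order $m-1$ at $x$, where $m\ge1$. By induction, it suffices to find a solution whose time-one flow has the same $m$-jet as $b$.

The distribution $\ker\theta\cap\ker d\mathsf s$ is the right-invariant extension of the subalgebroid $g_1$, so it is involutive. Choose coordinates $(y,u,w)$ centred at $1_x$ such that $\mathsf s=y$, the units are $\{u=w=0\}$, and the leaves are the level sets of $(y,u)$. Then
$$\theta=C\cdot(du+B\,dy),$$
with $C$ invertible and $B(y,0,0)=0$.

Write $b=(u(y),w(y))$, so that $u,w=O(|y|^m)$. Let $\alpha$ be the section of $R$ with the same components. By (P), $D\alpha$ is obtained by linearizing $b^*\theta$ in $(u,w)$. Since $du+B\,dy=0$, we get $D\alpha=O(|y|^{2m})$.

As $2m\geq m+1$, the sections $\alpha$ and $j^1\pi\alpha$ have the same $m$-jet at $x$. Hence $j_x^{m+1}\pi\alpha\in R_{m+1}$. Let $X$ be a solution with this jet.

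We have $j^1X=O(|y|^m)$ and $\rho X=O(|y|^{m+1})$. In our coordinates the time-one flow of $j^1X$ is therefore $j^1X(y)+O(|y|^{2m})$. It has the same $m$-jet as $b$, as required.

If $g_1=0$, holonomic bisections are open pieces of leaves of a foliation. Two that agree at a point then agree nearby. ∎

## 5. Proof of Theorem C

We construct a solution around a circle whose monodromy is a prescribed element of $\mathfrak o_x$. We then use its flow to reglue $(E,R)$.

### 5.1 Preparation

We use two standard facts about analytic, formally integrable linear equations [G1; BCG, Chapters VIII–X]. Every element of $R_k$ is the jet of an analytic solution. For large $k$, the tableau $g_{k+1}\subset T^*M\otimes R_k$ is involutive.

**Homogeneity.** For a solution $X$, the derivation $[X,\cdot\,]$ generates local automorphisms $\Phi^s$ of $E$ covering the flow of $\rho X$. They preserve each $R_k$, because $[j^kX,\Gamma(R_k)]\subset\Gamma(R_k)$. Their compositions act transitively on $M$, so all pointwise data are independent of the point, up to isomorphism. In particular, Theorem A gives (1)⇒(2).

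**The set $\Sigma_x$.** The space $\bigoplus_l g_{l,x}^*$ is a finitely generated graded module over $S(T_xM)$, and multiplication by $v$ is dual to $\partial_v$. For large $k_0$, the irrelevant ideal is not an associated prime of its part in degrees $\ge k_0$. The finitely many associated primes $\mathfrak p$ of that part therefore meet $T_xM$ in proper subspaces.

A vector outside these subspaces is not a zero divisor. A vector in $\mathfrak p$ kills a copy of $S(T_xM)/\mathfrak p$, which is nonzero in all large degrees. So $\Sigma_x$ is the union of these subspaces, and
$$\partial_vg_{l+1}=g_l\qquad(v\notin\Sigma_x,\ l\ge k_0).\tag{5}$$

Only finitely many hyperplanes can lie in $\Sigma_x$, so the connected linear isotropy group preserves each of them. In the holomorphic case multiplication by $e^{it}$ would preserve them too, which is impossible. This justifies the two sufficient conditions stated after Theorem C.

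**The central solution.** From now on let $0\ne z\in\mathfrak o_x$. The centres of the isotropy algebras of $E$ form a vector bundle with the flat analytic connection $(\rho Y,Z)\mapsto[Y,Z]$. The element $z$ is a formal parallel section of this bundle. So it is the Taylor series of a nowhere vanishing parallel section $Z$ near $x$.

This $Z$ has zero anchor and commutes with all sections of $E$. It is a solution by analyticity. Every $\Phi^s$ fixes it, so $j^\infty_yZ\in\operatorname{Res}L_y$ for all $y$ in a small coordinate ball $U$.

**First-order form.** Fix $k\ge\max(k_0,1)$ with $g=g_{k+1}$ involutive. Put $F=R_k|_U$ and $\zeta=j^kZ$. Composing an analytic splitting $F\to R_{k+1}$ with $D$ gives a connection $\nabla$ on $F$. The sections $u=j^kX$, for solutions $X$, are exactly the sections of $F$ satisfying
$$\nabla u\in g\subset T^*U\otimes F.\tag{6}$$
Any values $u(y)\in F_y$ and $\nabla u(y)\in g_y$ are attained by a local analytic solution of (6).

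Below we freely replace $U$ by a smaller ball, not necessarily containing $x$.

### 5.2 Control along a generic curve

The next lemma is in the spirit of the generic controllability results of Sontag [So] and Coron [Co].

**Lemma 2.** *After shrinking $U$, there is a nonzero polynomial $\Delta(y,y',y'',\dots)$ in the derivatives, with coefficients analytic in $y$, with the following property. Along any curve $\gamma$ in $U$, wherever $\Delta\neq0$,*
$$\zeta\in\operatorname{span}\{\nabla_{\dot\gamma}^{\,j}(p(\dot\gamma)):\ j\ge0,\ p\text{ an analytic section of }g\}.$$

*Proof.* Trivialize $F$ and $g$. Let $\mathcal K$ be the fraction field of $C^\omega(U)[y',y'',\dots]$. On $\mathcal K^{\operatorname{rk}F}$ consider the total derivative
$$\nabla_t=\sum_i y_i'\nabla_{\partial_i}+\sum_{i}\sum_{m\ge1}y_i^{(m+1)}\frac{\partial}{\partial y_i^{(m)}}.$$
Let $\mathcal W$ be the $\mathcal K$-span of all the vectors $\nabla_t^j(p(y'))$. It is stable under $\nabla_t$. Let $w_1,\dots,w_d$ be its basis in reduced echelon form.

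*The $w_a$ depend only on $y$.* Suppose the highest derivative occurring in them has order $m\ge1$. Then $\mathcal W$ is stable under $\partial/\partial y_i^{(m+1)}$. Applying this operator to $\nabla_tw_a$ gives $\partial w_a/\partial y_i^{(m)}\in\mathcal W$. That vector has zero pivot entries, so it vanishes. This contradicts the choice of $m$.

It follows that $\mathcal W$ is stable under $\partial/\partial y_i'$, so it contains $\nabla_{\partial_i}w_a$ and $p(\partial_i)$. On a ball avoiding their poles, the $w_a$ therefore span a $\nabla$-parallel subbundle $W$ containing every $p(v)$.

Express the $w_a$ through finitely many vectors $\nabla_t^j(p(y'))$, and let $\Delta$ be a common denominator of the coefficients. It remains to prove that $\zeta(y)\in W_y$ for each $y\in U$.

*First integrals.* Call an analytic section $\lambda$ of some $R_l^*$, defined near $y$, a *first integral* if $\lambda(j^lX)$ is locally constant for every analytic solution $X$ on any open subset of its domain.

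Suppose $l>k$. For $p\in g_{l+1}$ at any point, take a solution with $(l+1)$-jet $p$ and differentiate. This gives $\lambda(\partial_vp)=0$. By (5), $\lambda$ kills $g_l$. Hence every first integral factors through $R_k$.

The common kernel $I\subset L_y$ of all first integrals thus contains $\ker(L_y\to R_{k,y})$. If $Y$ is an analytic solution near $y$, then $\lambda\{j^{l+1}Y,\cdot\,\}$ is again a first integral. Every finite jet is realized by some $Y$, so $I$ is an open ideal. Therefore $j_y^\infty Z\in I$.

Solutions of (6) project to parallel sections of $F/W$, and one passes through each point. So $F/W$ has local parallel frames, and the dual frames consist of first integrals. These vanish on $\zeta(y)$. Hence $\zeta(y)\in W_y$. ∎

### 5.3 Choosing the circle

For $V\subset T_yU$, let $g_V=\{p\in g_y:p|_V=0\}$. Call $V$ *generic* if $\dim g_V$ is minimal among subspaces of its dimension. Genericity is a nonempty Zariski-open condition on $V$. By homogeneity it is also open in $(y,V)$. By (5), $\mathbb Rv$ is generic for $v\notin\Sigma_y$.

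Given a basis $v_1,\dots,v_n$, put $V_i=\langle v_1,\dots,v_i\rangle$ and
$$Q_i=\{(q_1,\dots,q_i)\in g^i:\ q_j(v_l)=q_l(v_j)\text{ for }j,l\le i\}.$$
The projection $Q_i\to Q_{i-1}$ has kernel $g_{V_{i-1}}$, and $Q_n$ is the prolongation $g^{(1)}$. Thus
$$\dim g^{(1)}\le\sum_{i=0}^{n-1}\dim g_{V_i}.$$
Involutivity means that equality holds for some flag. Equality then holds for every flag of generic subspaces. For such flags,
$$Q_i\to Q_{i-1}\text{ is onto for every }i,\tag{7}$$
and the dimensions of the $Q_i$ are constant.

At the centre of $U$, the set $\Sigma$ is a finite union of subspaces of codimension at least 2. So some generic 2-plane meets it only in $0$. Choose linear coordinates in which this plane is $\langle\partial_1,\partial_2\rangle$ and the subspaces $\langle\partial_1,\dots,\partial_i\rangle$, $i\geq2$, are generic.

Take a small round circle in this plane, with cylindrical coordinates around it: angle, radius, then the remaining coordinates. Near the circle, the coordinate flags consist of generic subspaces. Since $n\ge3$, the circle bounds three embedded discs which meet only along it.

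These properties survive applying a polynomial map $C^1$-close to the identity. Such maps can vary any finite jet of the circle at one point over an open set. We thus obtain:

* an analytic embedded circle $\gamma\subset U$ along which $\Delta\not\equiv0$;
* analytic coordinates $(y_1=t,y_2,\dots,y_n)$ on a tube around $\gamma=\{y_2=\dots=y_n=0\}$, with $t\in\mathbb R/\mathbb Z$, whose coordinate flags are generic;
* closed discs $B_0,B_1,B_2\subset U$ with boundary $\gamma$, any two meeting only in $\gamma$.

From now on, $\partial_i$ and $\nabla_i$ refer to these coordinates.

### 5.4 A solution with monodromy $Z$

**Lemma 3.** *On the universal cover of a thin tube $T$ around $\gamma$, there is an analytic solution $X$ with $X(t+1,\cdot)=X(t,\cdot)+Z$.*

*Proof.* We need a solution of (6) satisfying
$$u(t+1,\cdot)=u(t,\cdot)+\zeta.\tag{8}$$

*Along the circle.* Let $\mathcal P$ be the finite-dimensional space of periodic parallel sections of $F^*|_\gamma$. For periodic analytic $f$, the equation $\nabla_1a=f$ has a periodic analytic solution exactly when $\int_0^1\lambda(f)\,dt=0$ for all $\lambda\in\mathcal P$.

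Suppose $\lambda\in\mathcal P$ satisfies $\int_0^1\lambda(p(\partial_1))\,dt=0$ for every analytic section $p$ of $g|_\gamma$. Replacing $p$ by $\lambda(p(\partial_1))\,p$ shows that $\lambda(p(\partial_1))\equiv0$. So $\lambda$ kills every $\nabla_1^j(p(\partial_1))$. By Lemma 2, $\lambda(\zeta)$ vanishes on an interval, hence identically.

By linear algebra in $\mathcal P^*$, there are periodic analytic $p$ and $a$ with $\nabla_1a=p(\partial_1)-\zeta$. Then $u=a+t\zeta$ satisfies (8), and
$$\nabla_1u=(p+t\nabla\zeta)(\partial_1)\in g(\partial_1).$$

*Extension.* We follow the usual proof of the Cartan–Kähler theorem while preserving (8). Let $S_i=\{y_{i+1}=\dots=y_n=0\}$ in the covering tube, regarded as a germ along $S_1$. Fix $i\geq2$, and put
$$\nabla'u=(\nabla_1u,\dots,\nabla_{i-1}u),\qquad r(p)=(p(\partial_1),\dots,p(\partial_{i-1})).$$
The map $r:g\to F^{i-1}$ has constant rank. Choose a periodic analytic bundle map $\Pi:F^{i-1}\to g$ with $r\Pi r=r$. Then $P=1-r\Pi$ is a projection with kernel $r(g)$.

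Suppose $u$ is given on $S_{i-1}$, satisfying (8) and $\nabla'u\in r(g)$. Put
$$h=\nabla\zeta-\Pi\nabla'\zeta\in\ker r,\qquad p_u=\Pi\nabla'u+th.$$
By the Cauchy–Kovalevskaya theorem, $u$ extends uniquely to an analytic solution on $S_i$ of
$$\nabla_iu=p_u(\partial_i).$$
Both $u(t+1,\cdot)-u(t,\cdot)$ and $\zeta$ solve $\nabla_iv=(\Pi\nabla'v+h)(\partial_i)$ with the same initial data. So (8) persists.

Put $e_j=\nabla_ju-p_u(\partial_j)$ for $j\le i$. Then $e_i=0$, and $e=(e_1,\dots,e_{i-1})=P\nabla'u$ vanishes on $S_{i-1}$. We must show that $e=0$ on $S_i$.

At a point $y\in S_i$, choose a local solution $w$ of (6) with $w(y)=u(y)$ and $\nabla w(y)=p_u(y)$. Then
$$e_j=\nabla_j(u-w)+(\nabla w-p_u)(\partial_j).$$
The section $\nabla w-p_u$ of $g$ vanishes at $y$, so its derivatives $q_1,\dots,q_i$ at $y$ lie in $g_y$. Since $u-w$ also vanishes at $y$, the curvature term drops out, and at $y$ we get
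$$\nabla_je_l-\nabla_le_j=q_j(\partial_l)-q_l(\partial_j)\qquad(j,l\le i).\tag{9}$$
Taking $j=i$ gives $P\nabla_ie=-P\big((q_l(\partial_i))_{l<i}\big)$.

By (7), the bundle map $(q_l)_{l<i}\mapsto P\big((q_l(\partial_i))_{l<i}\big)$ vanishes on $Q_{i-1}$. It therefore factors analytically through the constant-rank map
$$(q_l)_{l<i}\mapsto\big(q_j(\partial_l)-q_l(\partial_j)\big)_{j,l<i}.$$
By (9), $P\nabla_ie$ is then a linear combination, with analytic coefficients, of the $\nabla_je_l$ for $j,l<i$.

Since $e=Pe$, we have $\nabla_ie=P\nabla_ie+(\nabla_iP)e$. Thus $e$ solves a homogeneous linear Cauchy–Kovalevskaya system with zero initial data, and so $e=0$. This completes the inductive step.

At $i=n$ we obtain (6). Compactness of $\gamma$ and (8) give a tube of uniform width. ∎

### 5.5 Regluing

Since $Z$ is central and has zero anchor, both $\rho X$ and $[X,\cdot\,]$ are single-valued on $T$. Choose a thinner tube $T'$ with compact closure in $T$. Let $\psi^s$ be the flow of a smooth compactly supported vector field on $U$ that equals $\rho X$ near $\overline{T'}$. For small $|s|$, the derivation $[X,\cdot\,]$ gives an isomorphism
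$$\Phi^s:(E,R)|_{T'}\to(E,R)|_{\psi^sT'}$$
covering $\psi^s$.

Take $s_0=0$, and small nonzero $s_1,s_2$ with irrational ratio. Choose disjoint open neighbourhoods $U_j\subset U$ of the compact sets $B_j\setminus T'$ such that each $M_j=T'\cup U_j$ is connected. Any two of the $M_j$ meet exactly in $T'$. Put $M'=M_0\cup M_1\cup M_2$.

On $M_j$, take the pullback of $(E,R)$ by $\psi^{s_j}$. Identify its restriction to $T'$ with $(E,R)|_{T'}$ using $\Phi^{s_j}$. This defines an infinitesimal pseudoaction $(E',R')$ on $M'$, with isomorphisms
$$f_j:(E',R')|_{M_j}\to(E,R)|_{\psi^{s_j}M_j}$$
equal to $\Phi^{s_j}$ over $T'$. In particular, it is locally isomorphic to $(E,R)$.

### 5.6 Its monodromy is not discrete

Fix $l\ge0$. Put $A=R_l|_U$, $A'=R'_l$ and $\eta=j^lZ$. A transitive Lie algebroid over a ball is trivial [M, §8.2]. So $A=TU\times\mathfrak h$, integrated by $\mathcal G=U\times U\times G(\mathfrak h)$. The section $\eta$ commutes with every section of $A$, so it is a constant, nonzero, central element of $\mathfrak h$.

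Consider the $A$-path $a=(\dot\gamma,0)$. It integrates to a path $\kappa(t)$ in $\mathcal G$ with $\kappa(0)=\kappa(1)=1_{\gamma(0)}$.

Let $b^s(t)\in\mathcal G$ be the value at $\gamma(t)$ of the time-$s$ flow of $j^lX$, using the branch of $X$ at parameter $t$. Lemma 3 gives
$$b^s(1)=\exp(s\eta)\,b^s(0).$$
On $A$, the map $\Phi^s$ is locally the derivative of conjugation by this flow. So $\Phi^sa$ integrates to the path $b^s(t)\,\kappa(t)\,b^s(0)^{-1}$, which ends at $\exp(s\eta)$.

The base loop of $\Phi^{s_j}a$ bounds the disc $\psi^{s_j}B_j\subset\psi^{s_j}M_j$. The source-simply-connected groupoid of $A|_{\psi^{s_j}M_j}$ is the product of the fundamental groupoid with $G(\mathfrak h)$. Hence, in this algebroid, $\Phi^{s_j}a$ is homotopic to the constant path $s_j\eta$.

Apply $f_j^{-1}$, which preserves $\eta$ over $T'$. It follows that the single $A'$-path $a$ is homotopic to each of the constant paths
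$$0,\qquad s_1\eta(\gamma(0)),\qquad s_2\eta(\gamma(0)).$$
So $N_{\gamma(0)}(A')$ contains $(\mathbb Zs_1+\mathbb Zs_2)\,\eta(\gamma(0))$, which is not discrete. By (M1), $R'_l$ is not integrable. This proves Theorem C. ∎
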